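\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{{\mathfrak{h}}}
\newcommand{\hR}{{\mathfrak{h}_{\mathbb{R}}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\pagestyle{plain}
\title{Supports of spherical representations of rational Cherednik
algebras via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give an elementary proof of Etingof's theorem
\cite{E1}, which describes the support of the irreducible spherical
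representation $L_c$ of the rational Cherednik algebra of a finite
Coxeter group $W$ in terms of the Poincar\'e polynomial $P_W$. The proof
is uniform in $W$ and covers all complex parameters $c$, equal or not.
For Weyl groups and equal parameters, the finite dimensional $L_c$ were
first classified by Varagnolo and Vasserot \cite{VV}.

We know of two earlier proofs. The one in \cite{E1} rests on the
evaluation of the Macdonald-Mehta integral in one and two parameters
(\cite{O}, \cite{E2}). It also uses Bernstein's theorem on complex
powers, Ginzburg's results on supports, and Macdonald's product formulas.
The proof of Griffeth and Juteau \cite{GJ}, which extends to complex
reflection groups, uses the KZ functor and the biadjointness of the
induction and restriction functors of \cite{BE}.

None of these tools is needed here. Our proof is based on one
observation: if $\Delta$ is the product of the positive roots and $c>0$,
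then the distribution $P_W(e^{2\pi ic})|\Delta|^{-2c}$ is, up to a phase,
the Fourier transform of an explicit \emph{positive} measure, and is
therefore nonzero. This follows from Euler's integral for the Gamma
function, and it takes the place of the Macdonald-Mehta formula. The rest
of the argument needs only the formula for the Dunkl operators and
textbook facts.

This use of positivity appears to be new, but several other ideas are
borrowed. Reading off the support of $L_c$ from a normalization of
$|\Delta|^{-2c}$, and factoring the latter near a point, is the strategy
of \cite{E1} (see \cite{SA} for other lowest weights). The integration by
parts behind it is due to Dunkl \cite{Du}. That the factor
$P_W(e^{2\pi ic})$ removes the poles of the Macdonald-Mehta integral is
shown in \cite{E2} by a shift of contour, for which Cherednik is credited
there; see also \cite{FHV}. Our measure is a symmetrized multivariate
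truncated power, familiar from spline theory \cite{Da}. The passage from
positive to arbitrary $c$ along positive hyperplanes follows \cite{GJ}.
We prove everything that we take from these papers.

The paper is arranged as follows. Section 2 fixes notation. Section 3
proves the theorem for positive $c$, which settles the case of equal
parameters, and Section 4 proves it for all $c$. In Section 5 we show
that the Macdonald-Mehta formula, formerly the main input, now comes out
as a quick consequence.

\section{Preliminaries}

\subsection{Coxeter groups}

The standard facts recalled here can be found in \cite{Hu}, Chapter 1.
Let $W$ be a finite group generated by reflections of a Euclidean space
$\hR$ of dimension $r$, with complexification $\h$. We allow
$\h^W\neq 0$, so that reflection subgroups can be considered on the same
space. Write $S$ for the set of reflections, and $N=|S|$. Fix
$\rho\in\hR$ lying on no mirror, and let $\alpha_s$ be the normal to the
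mirror of $s$ with $(\alpha_s,\alpha_s)=2$ and $(\alpha_s,\rho)>0$. Put
$\Delta(x)=\prod_{s\in S}(\alpha_s,x)$.

Let $\mathcal C$ be the space of conjugation invariant functions
$c:S\to\C$. Inequalities are understood pointwise; thus $c>0$ means that
all $c_s$ are real and positive. For $q\in\mathcal C$ and a reduced word
$w=s_1\cdots s_\ell$, put $q_w=q_{s_1}\cdots q_{s_\ell}$. The Poincar\'e
polynomial is $P_W(q)=\sum_{w}q_w$. The monomial $q_w$ is the product of
the $q_s$ over the mirrors separating $\rho$ from $w\rho$. Since $W$ acts
simply transitively on chambers, for any $x\in\hR$ lying on no mirror we
get
\begin{equation}\label{poin}
P_W(q)=\sum_{w\in W}\ \prod_{s:\,(\alpha_s,wx)<0}q_s .
\end{equation}

The stabilizer $W_a$ of a real point $a$ is parabolic, i.e., conjugate to
a subgroup generated by simple reflections. A complex point $a$ has the
same stabilizer as the real point $\re a+t\operatorname{Im}a$ for generic
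$t\in\R$. So for any $a\in\h$ the ratio $P_W/P_{W_a}$ is a polynomial (a
sum of $q_w$ over minimal coset representatives), and
$$
Q_a(c):=\frac{P_W}{P_{W_a}}(e^{2\pi ic})
$$
is an entire function on $\mathcal C$. Here and below, parameters for
$W_a$ are obtained by restriction to $S\cap W_a$.

\begin{lemma}\label{real}
Let $X\subset\h$ be a set such that the condition $a\in X$ depends only
on $W_a$. If $X\cap\hR$ is closed in the usual topology, then its Zariski
closure in $\h$ is $X$.
\end{lemma}

\begin{proof}
The real points with stabilizer $W_a$ are dense in $\h_{\R}^{W_a}$. Hence
$X\cap\hR$ is a finite union of subspaces $\h_{\R}^{W_a}$, and its
Zariski closure $Y$ is the union of the corresponding $\h^{W_a}$. The
sets $X$ and $Y$ have the same real points, and membership in either
depends only on the stabilizer. So $X=Y$.
\end{proof}

\subsection{Cherednik algebras}

For $c\in\mathcal C$, the rational Cherednik algebra $H_c(W,\h)$ is
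generated by $W$ and elements $x_v,y_v$, $v\in\hR$ (see \cite{EM}). In
the polynomial representation $M_c=\C[\h]$, the element $x_v$ multiplies
by $(v,x)$, and $y_v$ is the Dunkl operator
$$
y_v=\partial_v-\sum_{s\in S}c_s\frac{(\alpha_s,v)}{(\alpha_s,x)}(1-s).
$$
If $x_j,y_j$ correspond to an orthonormal basis, this gives
\begin{equation}\label{euler}
\sum_j x_j\partial_j=\sum_j x_jy_j+\sum_{s\in S}c_s(1-s).
\end{equation}
Therefore submodules of $M_c$ are graded ideals, and the sum $J_c$ of all
proper submodules is zero in degree $0$. The irreducible spherical
representation is $L_c=M_c/J_c$. Its support $\supp L_c\subset\h$ is the
zero set of $J_c$.

A hyperplane in $\mathcal C$ is called \emph{positive} if it has an
equation $\sum_s n_sc_s=b$ with all $n_s\ge0$ and $b>0$. The next lemma
is well known (cf.\ \cite{DJO}).

\begin{lemma}\label{hyp}
The set of $c$ with $J_c\ne0$ is contained in a locally finite union of
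positive hyperplanes.
\end{lemma}

\begin{proof}
Let $d\ge1$ be the lowest degree in $J_c$, and let $\tau\subset J_c$ be
an irreducible representation of $W$ in this degree. All $y_j$ kill
$\tau$, so the trace of (\ref{euler}) on $\tau$ reads
$\sum_s c_s\operatorname{Tr}_\tau(1-s)=d\dim\tau$. Here
$\operatorname{Tr}_\tau(1-s)\ge0$, and $W$ has finitely many irreducible
representations.
\end{proof}

\section{The main theorem - the case of equal parameters}

\subsection{Statement of the theorem}

If $c$ is a constant which is not a positive real number, then
$\supp L_c=\h$ by Lemma \ref{hyp}. So we may assume that $c>0$. The proof
will not use that $c$ is constant.

\begin{theorem}[\cite{E1}]\label{main1}
If $c>0$, then
$$
\supp L_c=\Bigl\{a\in\h\ \Big|\ \frac{P_W}{P_{W_a}}(e^{2\pi ic})\ne0\Bigr\}.
$$
In particular, if $c$ is a positive rational constant with denominator
$m\ge2$, then $a\in\supp L_c$ exactly when $W$ and $W_a$ have the same
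number of degrees divisible by $m$.
\end{theorem}

The second assertion is a restatement of the first. Indeed, if
$d_1,\dots,d_r$ are the degrees of $W$ and $q$ is constant, then
(\cite{Hu}, Section 3.15)
\begin{equation}\label{bs}
P_W(q)=\prod_{j=1}^r\frac{1-q^{d_j}}{1-q},
\end{equation}
so the order of vanishing of $P_W$ at a primitive $m$-th root of unity is
the number of $d_j$ divisible by $m$.

\begin{corollary}\label{fin1}
Let $\h^W=0$ and $c>0$. Then $\dim L_c<\infty$ exactly when $P_W/P_{W'}$
vanishes at $e^{2\pi ic}$ for all maximal parabolic subgroups
$W'\subsetneq W$.
\end{corollary}

Indeed, $\dim L_c<\infty$ means that $\supp L_c=\{0\}$. The support is a
union of subspaces $\h^{W_a}$, and each nonzero such subspace contains a
point whose stabilizer is maximal parabolic.

\subsection{Proof of Theorem \ref{main1}}

\subsubsection{Tempered distributions}

Let $\mathcal S$ be the Schwartz space of $\hR$, and put
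$\hat\phi(\zeta)=\int\phi(x)e^{-i(\zeta,x)}dx$. Let
$g(x)=(2\pi)^{-r/2}e^{-(x,x)/2}$, so that
$\hat g(\zeta)=e^{-(\zeta,\zeta)/2}$. A family $u_c$ of tempered
distributions is \emph{holomorphic} if $\langle u_c,\phi\rangle$ is
holomorphic in $c$ for each $\phi\in\mathcal S$ and is bounded, locally
uniformly in $c$, by a continuous seminorm of $\phi$. We recall two
standard facts, with their proofs.

\begin{lemma}\label{dist}
(i) The space $\C[\h]g$ is dense in $\mathcal S$.

(ii) For a tempered distribution $u$, the zero set in $\h$ of the ideal
$\Ann u=\{f\in\C[\h]\mid fu=0\}$ is the Zariski closure of $\supp u$.
\end{lemma}

\begin{proof}
(i) If a tempered distribution $u$ kills $\C[\h]g$, then the Fourier
transform of $gu$ is an entire function with zero Taylor series, so
$u=0$. Now apply the Hahn-Banach theorem.

(ii) Elements of $\Ann u$ vanish on $\supp u$. Conversely, let a
polynomial $f$ vanish on $\supp u$. Being tempered, $u$ has finite order
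$n$. Take $\chi\in C_c^\infty(\C)$ equal to $1$ near $0$. For
$\phi\in C_c^\infty(\hR)$ and $\varepsilon\to0$ we have
$$
\langle u,f^{n+1}\phi\rangle
=\langle u,\chi(f/\varepsilon)f^{n+1}\phi\rangle=O(\varepsilon),
$$
since the derivatives of $\chi(z/\varepsilon)z^{n+1}$ of order at most
$n$ are $O(\varepsilon)$. Thus $f^{n+1}\in\Ann u$.
\end{proof}

\subsubsection{The positive measure}

Put $\delta_c(x)=\prod_{s\in S}|(\alpha_s,x)|^{-2c_s}$. If $N\geq 1$,
then comparing each factor with the largest one gives
\begin{equation}\label{bound}
|\delta_c(x)|\le\sum_{s\in S}|(\alpha_s,x)|^{-2N\re c_s}.
\end{equation}
So in the region $2N\re c<1$ the functions $\delta_c$ are locally
integrable and form a holomorphic family of tempered distributions. The
following proposition is the key step.

\begin{proposition}\label{key}
There is a family of tempered distributions $\eta_c=\eta_c^W$,
holomorphic on all of $\mathcal C$, such that

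(i) $\eta_c=P_W(e^{2\pi ic})\,\delta_c$ for $2N\re c<1$;

(ii) $G_W(c):=\langle\eta_c,g\rangle$ is nonzero for $c>0$.
\end{proposition}

\begin{proof}
If $W=1$, take $\eta_c=1$. Otherwise, for $t\in\R_{>0}^S$ let
$\sigma(t)=\sum_s t_s\alpha_s$. Pairing with $\rho$ shows that
$|\sigma(t)|\ge\kappa\sum_s t_s$ for some $\kappa>0$. Hence for $\re c>0$
we get a holomorphic family by setting
\begin{equation}\label{eta}
\langle\eta_c,\phi\rangle=\sum_{w\in W}\int_{\R_{>0}^S}
\hat\phi(w\sigma(t))\prod_{s\in S}k_{c_s}(t_s)\,dt_s,
\qquad k_z(t)=\frac{e^{\pi iz}\,t^{2z-1}}{\Gamma(2z)}.
\end{equation}
If $c>0$ and $\phi=g$, the integrands are positive apart from the common
constant $\prod_s e^{\pi ic_s}$. This proves (ii).

Next we extend the family. Since $\Delta^2=\prod_s(w\alpha_s,x)^2$,
replacing $\phi$ by $\Delta^2\phi$ amounts to applying
$\prod_s(-\partial_{t_s}^2)$ to $\hat\phi(w\sigma(t))$. For $\re z>0$ we
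have $-k_{z+1}''=k_z$ and $k_{z+1}(0)=k_{z+1}'(0)=0$, so integration by
parts gives $\eta_c=\Delta^2\eta_{c+1}$. Thus the rule
$\eta_c=\Delta^{2n}\eta_{c+n}$, for large integers $n$, extends $\eta_c$
holomorphically to $\mathcal C$.

By the identity theorem, it is enough to prove (i) for real $c$ with
$0<2Nc<1$. Insert the factor $e^{-\varepsilon\sum t_s}$ in (\ref{eta}),
write out $\hat\phi$, and integrate over $t$ first. By Euler's integral,
$$
\langle\eta_c,\phi\rangle=\lim_{\varepsilon\to0^+}\int_{\hR}\phi(x)
\sum_{w\in W}\prod_{s\in S}
e^{\pi ic_s}\bigl(\varepsilon+i(\alpha_s,w^{-1}x)\bigr)^{-2c_s}\,dx.
$$
For real $\theta\ne0$, the number
$e^{\pi ic_s}(\varepsilon+i\theta)^{-2c_s}$ has modulus at most
$|\theta|^{-2c_s}$. It tends to $|\theta|^{-2c_s}$ if $\theta>0$, and to
$e^{2\pi ic_s}|\theta|^{-2c_s}$ if $\theta<0$. As $\delta_c$ is
$W$-invariant, (i) follows from (\ref{poin}) and dominated convergence.
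\end{proof}

\subsubsection{The annihilator}

\begin{definition}
A $W$-invariant tempered distribution $u$ is a \emph{$c$-weight} if the
functional $\lambda(f)=\langle u,fg\rangle$ satisfies
\begin{equation}\label{parts}
\lambda\bigl((y_vf)p+f(y_vp)\bigr)=\lambda(x_vfp),
\qquad f,p\in M_c,\ v\in\hR.
\end{equation}
\end{definition}

\begin{lemma}\label{weight}
For all $c\in\mathcal C$, the distribution $\eta_c$ is a $c$-weight.
\end{lemma}

\begin{proof}
By analytic continuation, it suffices to check that $\delta_c$ is a
$c$-weight when $\re c<-1$. By the formula for $y_v$, the function
$\bigl((y_vf)p+f(y_vp)-x_vfp\bigr)g\delta_c$ equals
$$
\partial_v(fpg\delta_c)+\sum_{s\in S}c_s(\alpha_s,v)
\frac{(sf)p+f(sp)}{(\alpha_s,x)}\,g\delta_c.
$$
The first term is a derivative and the term indexed by $s$ is odd under
$s$, so all of them have integral zero.
\end{proof}

\begin{proposition}\label{ann}
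If $u$ is a nonzero $c$-weight, then $\Ann u=J_c$. Hence $\supp L_c$ is
the Zariski closure of $\supp u$.
\end{proposition}

\begin{proof}
By Lemma \ref{dist}(i), $f\in\Ann u$ if and only if $\lambda(fp)=0$ for
all $p$. So (\ref{parts}) shows that the ideal $\Ann u$ is stable under
the $y_v$. It is also $W$-stable and proper, so $\Ann u\subset J_c$.

Let $f$ be homogeneous of degree $d$. Using (\ref{euler}), the invariance
of $\lambda$, and then (\ref{parts}) with $p=1$, we get
\begin{equation}\label{rec}
d\cdot\lambda(f)=\sum_j\lambda(x_jy_jf)=\sum_j\lambda(y_j^2f).
\end{equation}
Since $J_c$ is a graded submodule which is zero in degree $0$, induction
on $d$ gives $\lambda(J_c)=0$. As $J_c$ is an ideal, this means that
$J_c\subset\Ann u$. The last statement follows from Lemma
\ref{dist}(ii).
\end{proof}

\subsubsection{Proof of Theorem \ref{main1}}\label{end}

Let $a\in\hR$, and let $U_a\subset\hR$ be the complement of the mirrors
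that miss $a$. The function
$\psi_c=\prod_{s\in S\setminus W_a}|(\alpha_s,x)|^{-2c_s}$ is smooth and
nowhere zero on $U_a$, and holomorphic in $c$. We have
\begin{equation}\label{local}
\eta_c^W=Q_a(c)\,\psi_c\,\eta_c^{W_a}\quad\text{on }U_a.
\end{equation}
Moreover, $\eta_c^{W_a}$ is homogeneous of degree
$-2\sum_{s\in S\cap W_a}c_s$ and is invariant under translation by $a$.
These three statements are clear for $\re c<0$ from Proposition
\ref{key}(i), so they hold for all $c$.

Now let $c>0$. By Proposition \ref{key}(ii) for $W_a$, we have
$\eta_c^{W_a}\ne0$. Its support is a nonempty closed cone, so it contains
$0$, and hence $a$. Therefore (\ref{local}) gives
$$
\supp\eta_c^W=\{a\in\hR\mid Q_a(c)\ne0\}.
$$
Since $\eta_c^W$ is a nonzero $c$-weight, Proposition \ref{ann} and Lemma
\ref{real} complete the proof. \qed

\begin{example}
For $W=\{\pm1\}$ and $c>0$, the distribution $\eta_c$ is a nonzero
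multiple of the Fourier transform of $|t|^{2c-1}$. It is supported at the
origin exactly when $|t|^{2c-1}$ is a polynomial, that is, for
$c=\frac12,\frac32,\dots$. These are the positive zeros of
$1+e^{2\pi ic}$.
\end{example}

\section{The main theorem - the case of non-equal parameters}

\subsection{Statement of the theorem}

Now $c\in\mathcal C$ is arbitrary. If $W$ has two classes of reflections,
then positive hyperplanes are the positive lines of \cite{E1}.

\begin{theorem}[\cite{E1}]\label{main2}
Let $a\in\h$. The set of $c\in\mathcal C$ with $a\notin\supp L_c$ is the
union of the positive hyperplanes on which the function
$Q_a(z)=\frac{P_W}{P_{W_a}}(e^{2\pi iz})$ is identically zero.
\end{theorem}

In the same way as Corollary \ref{fin1}, we obtain:

\begin{corollary}
Let $\h^W=0$. Then $\dim L_c<\infty$ exactly when each of the functions
$\frac{P_W}{P_{W'}}(e^{2\pi iz})$, with $W'$ maximal parabolic, is zero
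on some positive hyperplane containing $c$.
\end{corollary}

\subsection{Proof of Theorem \ref{main2}}

For general $c$ the distribution $\eta_c$ may vanish, so we normalize it.

\begin{lemma}\label{div}
The family $\xi_c^W=\eta_c^W/G_W(c)$, defined on the dense open set where
$G_W\ne0$, extends holomorphically to $\mathcal C$.
\end{lemma}

\begin{proof}
By (\ref{rec}) and induction on the degree, $\langle\xi_c^W,\phi\rangle$
is a polynomial in $c$ for each $\phi\in\C[\h]g$. This defines $\xi_c^W$
on $\C[\h]g$ for all $c$. Given $c^0$, take a complex line through $c^0$
on which $G_W\not\equiv0$, and on it a circle $\{c^0+zc':|z|=1\}$ free of
zeros of $G_W$. For $c$ in a small neighborhood $K$ of $c^0$ and
$\phi\in\C[\h]g$, the maximum principle in $z$ gives
$$
|\langle\xi_c^W,\phi\rangle|\le
\max_{|z|=1}\frac{|\langle\eta_{c+zc'},\phi\rangle|}{|G_W(c+zc')|}
\le\|\phi\|,
$$
where $\|\cdot\|$ is a continuous seminorm on $\mathcal S$ independent of
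$c\in K$. By Lemma \ref{dist}(i), $\xi_c^W$ extends uniquely to
$\mathcal S$ with the same bound, and each $\langle\xi_c^W,\phi\rangle$
is a uniform limit of polynomials on $K$.
\end{proof}

\begin{proposition}\label{ratio}
For $a\in\h$, the function $R_a=Q_aG_{W_a}/G_W$ is entire, and
$a\in\supp L_c$ if and only if $R_a(c)\ne0$.
\end{proposition}

\begin{proof}
Let $a$ be real. For all $c$, the distributions $\xi_c^W$ and
$\xi_c^{W_a}$ take the value $1$ on $g$, so they are nonzero. By
continuity in $c$, the first is a $c$-weight, and the second is
homogeneous and invariant under translation by $a$. As in \ref{end}, it
follows that $a\in\supp\xi_c^{W_a}$. Whenever $G_W(c)\ne0$, formula
(\ref{local}) gives
\begin{equation}\label{local2}
\xi_c^W=R_a(c)\,\psi_c\,\xi_c^{W_a}\quad\text{on }U_a.
\end{equation}
Given $c^0$, choose $\phi\in C_c^\infty(U_a)$ with
$\langle\psi_{c^0}\xi_{c^0}^{W_a},\phi\rangle\ne0$. Then
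$R_a(c)=\langle\xi_c^W,\phi\rangle/\langle\psi_c\xi_c^{W_a},\phi\rangle$
is holomorphic near $c^0$. So $R_a$ is entire, (\ref{local2}) holds for
all $c$, and $\supp\xi_c^W=\{a\in\hR\mid R_a(c)\ne0\}$. Since $R_a$
depends only on $W_a$, it remains to apply Proposition \ref{ann} and
Lemma \ref{real}.
\end{proof}

We can now prove Theorem \ref{main2}. By Proposition \ref{ratio}, the set
$Z=\{c\mid a\notin\supp L_c\}$ is the zero set of the entire function
$R_a$. By Lemma \ref{hyp}, it lies in a locally finite union of positive
hyperplanes. Every irreducible component of the zero set of a nonzero
holomorphic function has codimension one, so $Z$ is itself a union of
positive hyperplanes.

Let $\Pi$ be any positive hyperplane. Its points $c>0$ form a nonempty
open subset of its real locus, so an entire function vanishing at these
points vanishes on $\Pi$. At these points $R_a$ and $Q_a$ have the same
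zeros, by Proposition \ref{key}(ii). Hence $\Pi\subset Z$ if and only if
$Q_a|_\Pi=0$. \qed

\section{Application: the Macdonald-Mehta integral}

This section is not needed for the main theorem. Let $W\ne1$, let $c$ be
constant, and put $F(c)=\int_{\hR}g\,|\Delta|^{-2c}dx$ for $2N\re c<1$.
We recover the following identity, conjectured by Macdonald and proved by
Opdam and Garvan (see \cite{O}, \cite{E2}).

\begin{theorem}
$\displaystyle F(c)=\prod_{j=1}^r\frac{\Gamma(1-d_jc)}{\Gamma(1-c)}$.
\end{theorem}

\begin{proof}
Take $a$ with $W_a=1$. Then $R_a(c)G_W(c)=P_W(e^{2\pi ic})$. The entire
function $G_W$ has no zeros on $\R_{>0}$, and $R_a$ has no zeros
elsewhere, by Proposition \ref{ratio} and Lemma \ref{hyp}. By (\ref{bs}),
$G_W$ therefore has the same zeros, with multiplicities, as
$E(c)=\prod_j\Gamma(1+c)/\Gamma(1+d_jc)$, which is an entire function of
order $1$.

Also, $|G_W(c)|\le\exp O(|c|\log|c|)$ as $|c|\to\infty$. For
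$4N\re c\le1$ this follows from $G_W(c)=P_W(e^{2\pi ic})F(c)$ and
(\ref{bound}), and for $4N\re c\ge1$ from (\ref{eta}) and
$|\sigma(t)|^2\ge\kappa^2\sum_s t_s^2$. In both cases one is left with
one-dimensional Gamma integrals, to which Stirling's formula applies. By
Hadamard's factorization theorem, $G_W/E$ is the exponential of an affine
function. Dividing by $P_W(e^{2\pi ic})$, and using (\ref{bs}) and
$\Gamma(1+z)\Gamma(1-z)=\pi z/\sin\pi z$, we get
$$
F(c)=Ae^{Bc}\prod_{j=1}^r\frac{\Gamma(1-d_jc)}{\Gamma(1-c)}.
$$
The constants are found as in \cite{E2}. Since $F(0)=1$, we have $A=1$.
Next, $F'(0)=-\sum_s\int g\log\bigl((\alpha_s,x)^2\bigr)dx=N\gamma$,
where $\gamma$ is Euler's constant. The derivative of the right side at
$0$ is $B+\gamma\sum_j(d_j-1)=B+N\gamma$. So $B=0$.
\end{proof}

\end{document}
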